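# A contraction proof of the hydrodynamic limit for Go-or-Grow Brownian particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demircigil and Tomašević found the large-population limit of a Brownian particle system in which the $K$ rightmost particles branch and the others drift. Their proof is by compactness. We give a short direct proof: the empirical tail function is almost a fixed point of a contraction, so it is close to the true fixed point. The only probabilistic estimate needed is Doob's inequality. The argument gives convergence of the whole sequence, uniformly in time and with a rate, for every finite initial measure and without moment assumptions.

## 1. Setting and results

### The model

Fix $\chi,T>0$ and an integer $K\ge1$. Finitely many particles $X^i$ move on $\mathbb R$. The rank of particle $i$ is $\#\{j:X^j\ge X^i\}$, and

$$dX^i=\chi\,\mathbf 1_{\{\operatorname{rank}(i)>K\}}\,dt+\sqrt2\,dW^i .$$

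Each particle of rank at most $K$ splits in two at rate 1. The Brownian motions, the branching clocks and the initial configuration are independent. Between births this is an SDE with bounded measurable drift and additive nondegenerate noise, so it has a unique strong solution [V]. The total birth rate is at most $K$, so there is no explosion. Put $\mu^K_t=K^{-1}\sum_i\delta_{X^i_t}$.

Let $\mathcal M$ be the space of finite measures on $\mathbb R$ with the weak topology. The *tail* of $\nu\in\mathcal M$ is $F[\nu](x)=\nu([x,\infty))$. The limit equation for the tail is

$$\partial_tF=F''-\chi\,(A(F))'+B(F),\qquad A(z)=(z-1)^+,\quad B(z)=z\wedge1, \tag{1}$$

where primes denote space derivatives. Its residual against a test function $\varphi$ is

$$R_{t,\varphi}(G)=\int G_t\varphi_t-\int G_0\varphi_0-\int_0^t\!\!\int\Big[G_s(\partial_s\varphi_s+\varphi_s'')+\chi A(G_s)\varphi_s'+B(G_s)\varphi_s\Big]dx\,ds .$$

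A *weak solution* is a continuous map $G:[0,T]\to L^1_{\rm loc}(\mathbb R)$ with $R_{t,\varphi}(G)=0$ for all $t\le T$ and all $\varphi\in C_c^{1,2}([0,\infty)\times\mathbb R)$.

### Previous results

The theorem we reprove is the following.

**Theorem A** (Demircigil–Tomašević [DT, Theorem 2.4]). *Suppose that $\mathbb E[\mu_0^K(\mathbb R)^3]<\infty$ and that $\mu_0^K\to\mu_0$ in probability in $\mathcal M$. Then the laws of $\mu^K$ are tight on the Skorokhod space $\mathbb D([0,T],\mathcal M)$. For every path $\gamma$ in the support of any accumulation point, $(F[\gamma_t])_{t\le T}$ is a weak solution of (1).*

To my knowledge, the proof in [DT] is the only one so far. It obtains vague tightness from the Roelly and Aldous–Rebolledo criteria. It upgrades this to weak tightness by the Méléard–Roelly criterion and cutoff estimates. It then identifies the limit by a discrete integration by parts, a continuity argument on Skorokhod space, and uniform integrability.

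Uniqueness is a separate result [DT, Theorem 2.6], proved through regularity of the density and an analysis of the interface $\{F=1\}$. It assumes that $\mu_0$ has a bounded density which is bounded away from zero near a point where $F[\mu_0]=1$.

Recent limit theorems for related systems also use compactness. Baker and Smyth [BS] treat rank-based births and deaths with $C^1$ coefficients. Atar, Mytnik and Schickentanz [AMS] treat branching with trimming and a discontinuous position-dependent drift. Neither covers the present model.

Two ideas below are borrowed. Passing to distribution functions to integrate rank-dependent coefficients comes from Jourdain [J] and [DT]. Comparing the mild equation with a perturbed mild equation for the particles is the method of Bencheikh and Jourdain [BJ]; see also [BC]. In [BJ] it gives fixed-time error bounds of order $N^{-1/2}$ for $N$ non-branching particles with a $C^1$ flux, under a spatial moment assumption and through the reflected dynamics of the ordered particles. No result of these papers is used here.

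### What is new

Set $w(x)=\frac12e^{-|x|}$, $\|g\|=\int|g|\,w\,dx$, and

$$d(\nu,\tilde\nu)=\|F[\nu]-F[\tilde\nu]\|+|\nu(\mathbb R)-\tilde\nu(\mathbb R)| .$$

This metric induces the weak topology. Indeed, weak convergence means convergence of the masses and of the tails at continuity points of the limit. For uniformly bounded monotone functions, the latter is equivalent to convergence in $L^1(w)$.

Throughout, $C$ denotes constants that depend only on $\chi$ and $T$.

**Theorem 1.** *There is a map $S:\mathcal M\to C([0,T],\mathcal M)$ with $S_0\nu=\nu$ and the following properties.*

(a) *For every $\nu$, $(F[S_t\nu])_{t\le T}$ is a weak solution of (1).*

(b) $\sup_{t\le T}d(S_t\nu,S_t\tilde\nu)\le C\,d(\nu,\tilde\nu)$.

(c) *For every $K$ and every deterministic initial configuration,*

$$\mathbb E\sup_{t\le T}d(\mu^K_t,S_t\mu^K_0)\le C\big(1+\mu_0^K(\mathbb R)\big)K^{-1/8}.$$

**Corollary 2.** *If $\mu^K_0\to\mu_0$ in probability in $\mathcal M$, with $\mu_0$ possibly random, then $\sup_{t\le T}d(\mu^K_t,S_t\mu_0)\to0$ in probability. In particular, Theorem A holds, even without its moment assumption.*

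The proof uses no tightness criterion, no ordered particles and no regularity theory for (1). Its main step is Lemma 4, which controls the noise uniformly in time using only monotonicity of tails and Doob's inequality.

Section 2 contains the whole proof. Section 3 gives two by-products: uniqueness for all bounded initial data, and the sharp rate $K^{-1/2}$ at fixed times.

## 2. The proof

In Steps 1–4 the initial configuration is deterministic. Write

$$F^K_t=F[\mu^K_t],\qquad m_t=\mu^K_t(\mathbb R),\qquad L=1+m_0 .$$

The mass $m_t$ is nondecreasing, and $\mathbb E\,m_T\le m_0+T$ because the birth rate is at most $K$.

### Step 1. The residual of $F^K$ is a small martingale

Split $\mu^K_s=\alpha_s+\beta_s$, where $\alpha_s$ carries the drifting particles and $\beta_s$ the branching ones. Let $\tau\le T$ and $f\in C_b^{1,2}([0,\tau]\times\mathbb R)$. Itô's formula between births gives

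$$\langle\mu^K_t,f_t\rangle=\langle\mu^K_0,f_0\rangle+\int_0^t\Big[\langle\mu^K_s,\partial_sf_s+f_s''\rangle+\chi\langle\alpha_s,f'_s\rangle+\langle\beta_s,f_s\rangle\Big]ds+M_t(f). \tag{2}$$

Here $M(f)$ is $\frac{\sqrt2}{K}\sum_i\int f_s'(X_s^i)\,dW_s^i$ plus the compensated sum of the jumps $f_s(X^i_s)/K$ at births. It is a square-integrable martingale with

$$\langle M(f)\rangle_t=\frac1K\int_0^t\Big[2\langle\mu^K_s,(f_s')^2\rangle+\langle\beta_s,f_s^2\rangle\Big]ds . \tag{3}$$

By Doob's $L^2$ inequality,

$$\mathbb E\sup_{t\le\tau}|M_t(f)|\le CL\,K^{-1/2}\big(\|f\|_\infty+\|f'\|_\infty\big). \tag{4}$$

The difference of two living particles is a continuous semimartingale whose quadratic variation grows at rate 4. By the occupation times formula, it spends zero time at 0. So almost surely there are no ties at almost every time $s$.

At such a time, $[x,\infty)$ contains exactly the particles of ranks $1,\dots,KF^K_s(x)$. Of these, $KF_s^K(x)\wedge K$ can branch and the rest drift. That is,

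$$F[\alpha_s]=A(F^K_s),\qquad F[\beta_s]=B(F^K_s). \tag{5}$$

By Fubini, $\langle\nu,g\rangle=\int F[\nu]\,g'$ whenever $g\in C^1$, $g'\in L^1$ and $g(-\infty)=0$. Apply this to each term of (2), with $f_s(y)=\int_{-\infty}^y\varphi_s$, and use (5). The result is

$$R_{t,\varphi}(F^K)=M_t(f). \tag{6}$$

This holds for $\varphi\in C^{1,2}_c$, and equally for the Gaussian test functions in Step 2. Taking $f\equiv1$ in (2) gives

$$m_t=m_0+\int_0^tB(m_s)\,ds+M_t(1). \tag{7}$$

### Step 2. The contraction

Let $p_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$. Let $\mathcal X$ be the Banach space of Borel functions $G$ on $[0,T]\times\mathbb R$ with $\sup_t\|G_t\|<\infty$. We identify two functions if, for every $t$, they agree for almost every $x$. Define the Duhamel term and the *defect* of $G$ by

$$D_t(G)=\int_0^t\big[p_{t-s}*B(G_s)-\chi\,p'_{t-s}*A(G_s)\big]ds,\qquad Z_t(G)=G_t-p_t*G_0-D_t(G).$$

**Lemma 3.** *For each $g\in L^1(w)$ there is a unique $G\in\mathcal X$ with $G_0=g$ and $Z(G)=0$. For all $G,H\in\mathcal X$,*

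$$\sup_t\|G_t-H_t\|\le C\Big(\|G_0-H_0\|+\sup_t\|Z_t(G)-Z_t(H)\|\Big). \tag{8}$$

*Proof.* Since $w(x)\le e^{|y|}w(x-y)$, we have $\|k*g\|\le\|g\|\int|k(y)|e^{|y|}dy$. By scaling, this gives $\|p_t*g\|\le C\|g\|$ and $\|p'_t*g\|\le Ct^{-1/2}\|g\|$ for $t\le T$. As $A$ and $B$ are 1-Lipschitz,

$$\|D_t(G)-D_t(H)\|\le C\int_0^t(t-s)^{-1/2}\|G_s-H_s\|\,ds. \tag{9}$$

Also $D(0)=0$. In the equivalent norm $\sup_te^{-\lambda t}\|G_t\|$, the map $D:\mathcal X\to\mathcal X$ therefore has Lipschitz constant at most $C\sqrt{\pi/\lambda}$. Choose $\lambda$ to make this $1/2$.

Banach's fixed point theorem, applied to $G\mapsto p_\cdot*g+D(G)$, gives the first claim. For (8), take this norm in

$$G-H=p_\cdot*(G_0-H_0)+\big[Z(G)-Z(H)\big]+\big[D(G)-D(H)\big]$$

and absorb the last term into the left side. ∎

The smoothed defect is a residual. For $r>t$ and $x\in\mathbb R$, put $\varphi^{r,x}_s(y)=p_{r-s}(x-y)$. Then $\partial_s\varphi^{r,x}+(\varphi^{r,x})''=0$ and $(\varphi_s^{r,x})'(y)=-p'_{r-s}(x-y)$. Since $p_{r-t}*p_{t-s}=p_{r-s}$, the definitions give, for bounded $G$,

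$$R_{t,\varphi^{r,x}}(G)=\big(p_{r-t}*Z_t(G)\big)(x). \tag{10}$$

### Step 3. The empirical tail is almost a fixed point

**Lemma 4.** $\ \mathbb E\sup_{t\le T}\|Z_t(F^K)\|\le CL\,K^{-1/8}$.

*Proof.* Write $Z_t=Z_t(F^K)$. We first show that smoothing changes $Z_t$ little.

The functions $F^K_s$, $A(F^K_s)$ and $B(F^K_s)$ are monotone with values in $[0,m_T]$, so each has total variation at most $m_T$. Convolution with $k$ multiplies total variation by at most $\int|k|$, and $\int|p'_t|=(\pi t)^{-1/2}$. Hence $\operatorname{TV}(Z_t)\le Cm_T$. Every function $g$ of bounded variation satisfies $\int|g(x-y)-g(x)|\,dx\le|y|\operatorname{TV}(g)$. Averaging against $p_\delta(y)\,dy$ gives

$$\|Z_t-p_\delta*Z_t\|\le Cm_T\sqrt\delta\qquad(t\le T,\ \delta>0). \tag{11}$$

Next, (6) and (10) show that $t\mapsto(p_{r-t}*Z_t)(x)$ is the martingale $M_t(f)$ with $f_s(y)=\int_{-\infty}^y\varphi^{r,x}_s$. For $s\le r-h$ we have $|f_s|\le1$ and $|f'_s|\le(4\pi h)^{-1/2}$. Take $h=T/n$ and $r_j=(j+1)h$ for $1\le j\le n$. Then (4) gives, for every $x$,

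$$\mathbb E\sup_{t\le jh}\big|(p_{r_j-t}*Z_t)(x)\big|\le CL\sqrt{n/K}.$$

Every $t\le T$ lies in some interval $[(j-1)h,jh]$, and then $r_j-t\le2h$. By (11),

$$\sup_{t\le T}\|Z_t\|\le Cm_T\,n^{-1/2}+\sum_{j=1}^n\int\sup_{t\le jh}\big|(p_{r_j-t}*Z_t)(x)\big|\,w(x)\,dx .$$

The right side has expectation at most $CL(n^{-1/2}+n^{3/2}K^{-1/2})$. Choose $n=\lceil K^{1/4}\rceil$. ∎

### Step 4. Proof of Theorem 1

For $\nu\in\mathcal M$, let $U^\nu$ be the fixed point of Lemma 3 with $U_0^\nu=F[\nu]$. Let $a^\nu$ solve $\dot a=B(a)$ with $a_0=\nu(\mathbb R)$. Combine (8) with Lemma 4, and apply Gronwall's inequality and (4) to (7). This gives

$$\mathbb E\sup_{t\le T}\Big(\|F^K_t-U^\nu_t\|+|m_t-a^\nu_t|\Big)\le C\,d(\mu^K_0,\nu)+CL\,K^{-1/8}. \tag{12}$$

It remains to check that $U^\nu$ is a weak solution, and that $U_t^\nu$ is the tail of a measure of mass $a_t^\nu$.

Choose deterministic configurations $\mu_0^K\to\nu$, for instance those with tails $\lfloor KF[\nu]\rfloor/K$. The right side of (12) then tends to 0. So along a subsequence the supremum on the left tends to 0 almost surely.

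*$U^\nu$ is a weak solution.* In $L^1(w)$, the path $F^K$ is continuous apart from finitely many jumps of norm at most $1/K$. Its uniform limit $U^\nu$ is therefore continuous. For $\varphi\in C^{1,2}_c$, the functional $R_{t,\varphi}$ is Lipschitz on $\mathcal X$. By (6), (4) and (12),

$$|R_{t,\varphi}(U^\nu)|\le\mathbb E|M_t(f)|+\operatorname{Lip}(R_{t,\varphi})\,\mathbb E\sup_s\|F^K_s-U^\nu_s\|\longrightarrow0 .$$

*No mass escapes.* As a limit of tails, each $U^\nu_t$ has a left-continuous nonincreasing version with values in $[0,a^\nu_t]$. We use these versions. They are jointly Borel, being the limits of their averages over $[x-1/k,x]$.

Let $x\to\pm\infty$ in the almost-everywhere identity $U^\nu_t=p_t*F[\nu]+D_t(U^\nu)$. Since $\int p_t=1$ and $\int p'_t=0$, dominated convergence gives

$$U^\nu_t(\pm\infty)=F[\nu](\pm\infty)+\int_0^tB\big(U^\nu_s(\pm\infty)\big)\,ds .$$

By uniqueness for this ODE, $U^\nu_t(+\infty)=0$ and $U^\nu_t(-\infty)=a^\nu_t$.

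Thus $U^\nu_t$ is the tail of a measure $S_t\nu$ of mass $a_t^\nu$. The path $t\mapsto S_t\nu$ is $d$-continuous, and (a) holds. Part (b) is (8) together with Gronwall's inequality for $a^\nu$. Part (c) is (12) with $\nu=\mu^K_0$. ∎

### Proof of Corollary 2 and Theorem A

Condition on $\mu_0^K$, and apply (c) and Markov's inequality. For all $\varepsilon,\ell>0$,

$$\mathbb P\Big(\sup_td(\mu^K_t,S_t\mu^K_0)>\varepsilon\Big)\le\mathbb P\big(\mu^K_0(\mathbb R)>\ell\big)+C(1+\ell)\,\varepsilon^{-1}K^{-1/8}.$$

The initial masses converge in probability, so the right side vanishes as $K\to\infty$ and then $\ell\to\infty$. Together with (b), this gives $\sup_td(\mu^K_t,S_t\mu_0)\to0$ in probability.

Uniform convergence to a continuous path does not depend on which compatible metric is used on $\mathcal M$, because the path has compact range. It also implies Skorokhod convergence. So the laws of $\mu^K$ on the Polish space $\mathbb D([0,T],\mathcal M)$ converge to the law of $S\mu_0$. A convergent sequence of laws on a Polish space is tight, by Prokhorov's theorem.

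Finally, the limit law is carried by $\{\gamma:\gamma=S\gamma_0\}$. This set is closed, because $\gamma\mapsto\gamma_0$ and $S$ are continuous, so it contains the support. By (a), the tail of every path in it is a weak solution. ∎

## 3. Two by-products

Neither result is needed above. The first contains [DT, Theorem 2.6] and removes all four of its assumptions on the initial density.

**Proposition 5.** *Two bounded weak solutions of (1) with the same initial value coincide.*

*Proof.* Let $G$ be a bounded weak solution, and let $r>t$. Multiply $\varphi_s^{r,x}(y)$ by $\theta(y/k)$, where $\theta\in C_c^\infty$ equals 1 near 0. The product agrees on $[0,t]$ with an admissible test function. Letting $k\to\infty$ gives $R_{t,\varphi^{r,x}}(G)=0$ by dominated convergence.

By (10), $p_{r-t}*Z_t(G)=0$. Letting $r\downarrow t$ gives $Z_t(G)=0$, and Lemma 3 applies. ∎

The exponent $1/8$ in Theorem 1 comes from a crude sum over the time grid. At a fixed time, one more use of (2) gives the optimal exponent.

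**Proposition 6.** *For every deterministic initial configuration,*

$$\sup_{t\le T}\mathbb E\,d(\mu^K_t,S_t\mu^K_0)\le C\big(1+\mu_0^K(\mathbb R)\big)K^{-1/2}.$$

*The exponent $1/2$ cannot be improved.*

*Proof.* Fix $r>t$ and let $f_s(y)=\int_{-\infty}^y\varphi^{r,x}_s$. Then $0\le f\le1$, $f'\ge0$ and $\partial_s(f^2)+(f^2)''=2(f')^2$. Applying (2) to $f^2$ produces exactly the bracket (3):

$$\langle\mu^K_t,f_t^2\rangle=\langle\mu^K_0,f_0^2\rangle+K\langle M(f)\rangle_t+2\chi\int_0^t\langle\alpha_s,f_sf'_s\rangle\,ds+M_t(f^2).$$

The first and third terms on the right are nonnegative. Taking expectations gives $K\,\mathbb E[M_t(f)^2]\le\mathbb E\,m_t\le m_0+T$, uniformly in $r$ and $x$. By (6) and (10), and then (11) with $r\downarrow t$,

$$\mathbb E\|Z_t(F^K)\|\le\sqrt{(m_0+T)/K}.$$

By (9), the bounded function $q(t)=\mathbb E\|F^K_t-F[S_t\mu^K_0]\|$ satisfies

$$q(t)\le\sqrt{(m_0+T)/K}+C\int_0^t(t-s)^{-1/2}q(s)\,ds .$$

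Multiply by $e^{-\lambda t}$, take the supremum, and absorb the integral as in Lemma 3. This gives $q\le CLK^{-1/2}$. The mass term obeys the same bound by (7), (4) and Gronwall's inequality.

For sharpness, start with exactly $K$ particles. Then $K(m_t-1)$ is Poisson with mean $Kt$, while $S_t\mu^K_0$ has mass $1+t$. For $t>0$, the expected difference of the masses is therefore asymptotic to $\sqrt{2t/(\pi K)}$. ∎

## References

[AMS] R. Atar, L. Mytnik and D. T. Schickentanz, *Trimmed branching Brownian motion with discontinuous drift*, arXiv:2611.26579 (2026).

[BC] F. Bechtold and F. Coppini, *A law of large numbers for interacting diffusions via a mild formulation*, arXiv:2005.05624 (2020).

[BJ] O. Bencheikh and B. Jourdain, *Weak and strong error analysis for mean-field rank-based particle approximations of one dimensional viscous scalar conservation laws*, arXiv:1910.11237 (2019).

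[BS] G. Baker and C. Smyth, *Traveling waves in equity markets with rank-based entry and exit*, arXiv:2608.27156 (2026).

[DT] M. Demircigil and M. Tomašević, *Convergence and wave propagation for a system of branching rank-based interacting Brownian particles*, arXiv:2505.08563 (2025).

[J] B. Jourdain, *Diffusion processes associated with nonlinear evolution equations for signed measures*, Methodol. Comput. Appl. Probab. 2 (2000), 69–91.

[V] A. Yu. Veretennikov, *On strong solutions and explicit formulas for solutions of stochastic integral equations*, Math. USSR Sbornik 39 (1981), 387–403.
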